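\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mo}{\triangleleft}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pzero}{\mathcal{P}^0}
\newcommand{\pone}{\mathcal{P}^1}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lo}{\mathcal{L}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Code}{Code}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cu}{cu}
\DeclareMathOperator{\cf}{cf}
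\DeclareMathOperator{\Trank}{Trank}
\DeclareMathOperator{\On}{On}

\title{Realizing well-founded orders as the Mitchell order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben-Neria's theorem on realizing tame orders as the Mitchell order. The proof does not need tameness. If GCH holds and the Mitchell order on $\kappa$ is linear, then every well-founded order of size at most $\kappa$ and rank at most $o(\kappa)$ is the Mitchell order on $\kappa$ in a cofinality preserving extension.
\end{abstract}

\section{Introduction}

This paper gives a direct way of forcing a prescribed well-founded order to be $\mo(\kappa)$, the Mitchell order on the normal measures on $\kappa$. Recall from \cite{Mi74} that $U\mo W$ means $U\in\Ult(V,W)$, that this relation is a well-founded order, and that $o(\kappa)$ denotes the rank of $\mo(\kappa)$.

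To prescribe $\mo(\kappa)$ one must in particular prescribe the number of normal measures. This number can be $1$ (Kunen \cite{Ku}) or as large as possible (Kunen and Paris \cite{KP}). Friedman and Magidor \cite{FM} obtained every value up to $\kappa^{++}$ from one measurable cardinal, and Kaplan \cite{Ka} recently simplified their proof.

As for the order itself, it is linear in Mitchell's models $L[\U]$. Baldwin \cite{Ba} realized prewellorders, Cummings \cite{Cu} found further nonlinear patterns, and Witzany \cite{Wi} showed that arbitrary well-founded orders can embed into $\mo(\kappa)$. Ben-Neria \cite{BN1} proved that a \emph{tame} order of size at most $\kappa$ is isomorphic to $\mo(\kappa)$ in an extension of $L[\U]$, provided that its \emph{tame rank} is at most $o(\kappa)$. His proof, the only earlier one we know of, composes a Friedman--Magidor iteration, a Magidor iteration of Prikry type forcings, and a third iteration which removes unwanted measures. It then analyzes the resulting iterated ultrapowers of the core model. In \cite{BN2} he realized all well-founded orders, using extenders which overlap measurable cardinals.

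We prove the theorem of \cite{BN1} with a product forcing, and without Prikry forcing, iterated ultrapowers or the core model. The argument applies to every well-founded order $S$ with $|S|\le\kappa$ and $\rank(S)\le o(\kappa)$ (Theorem \ref{main}). After a Cohen real has been added, it runs as follows.

\medskip
\noindent\textbf{1.} For each $s\in S$ we add a club $C_s\subseteq\kappa^+$ which codes itself, and is therefore the only club of its kind.

\medskip
\noindent\textbf{2.} Below $\kappa$ we force with a nonstationary support product. To extend the ground model measure of order $\alpha$, one has to choose some $s\in S$ of rank $\alpha$ and, for each $t\le_S s$, a club of the same kind as $C_t$. So there is exactly one normal measure $W_s$ for each $s\in S$.

\medskip
\noindent\textbf{3.} The ultrapower by $W_s$ contains $C_t$ exactly when $t\le_S s$. This determines the Mitchell order.

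\medskip
The ingredients have the following sources. The idea of attaching to $s$ a lift of the measure of order $\rk(s)$, built from mutually generic objects indexed by the $t\le_S s$, is Witzany's \cite{Wi}. His model has many other normal measures, so he obtains only an embedding. Self-coding clubs and nonstationary support fusion come from \cite{FM}. Using a product that splits measures by a generic choice, preceded by a Cohen real so that Hamkins' work applies, follows \cite{Ka}. A coding poset without a generic is also what destroys measures in the ``final cut'' of \cite{BN1}. The new point is to let different measures use different subproducts of one family of self-coding posets, which turns Witzany's embedding into an isomorphism. Apart from textbook material we quote only the L\'evy--Solovay theorem, an approximation lemma of Hamkins, and the basic properties of $L[\U]$.

Section \ref{tame} compares tame rank with rank, and Section \ref{posets} defines the forcing. Sections \ref{measures} through \ref{all} construct the measures $W_s$, compute their order, and show that there are no others. The main theorem is deduced in Section \ref{final}.

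\medskip
\noindent\textbf{Conventions.} Orders are strict partial orders. In a well-founded order, $\rk(s)=\sup\{\rk(t)+1\mid t<_S s\}$ and $\rank(S)=\sup\{\rk(s)+1\mid s\in S\}$. In a forcing poset, $q\ge p$ means that $q$ is stronger. A poset is \emph{${<}\nu$-closed} if increasing sequences of length less than $\nu$ have upper bounds, and \emph{${\le}\nu$-distributive} if any $\nu$ dense open sets have a dense intersection. Ultrapowers are taken to be transitive. For a set of ordinals $c$, we write $c(i)$ for the value at $i$ of its characteristic function.

\section{Tame Orders}\label{tame}

An order is \emph{tame} if it has no suborder isomorphic to one of the following:
\begin{enumerate}
\item $R_{2,2}$, the disjoint union of two chains with two elements each;
\item $S_{\omega,2}$, with elements $x_n,y_n$ for $n<\omega$, whose only relations are $x_m<y_n$ for $m\ge n$.
\end{enumerate}
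Put $\cu(x)=\{z\in S\mid x\not<_S z\}$. The \emph{tame rank} $\Trank(S)$ is defined in \cite{BN1} as the order type of the family $\{\cu(x)\mid x\in S\}$, well-ordered by inclusion. We need only the following inequality, which is also noted there.

\begin{lemma}\label{trank}
If $\Trank(S)$ is defined, then $S$ is well-founded and $\rank(S)\le\Trank(S)$.
\end{lemma}

\begin{proof}
If $x<_S y$, then $\cu(x)\subseteq\cu(y)$ by transitivity, and $y\in\cu(y)\setminus\cu(x)$. So $\cu$ is a strictly increasing map from $S$ into a well-order of type $\Trank(S)$.
\end{proof}

\section{The Posets $\pzero$ and $\pone$}\label{posets}

We shall repeatedly use a standard property of ultrapowers.

\begin{fact}\label{abs}
Let $U$ be a normal measure on $\kappa$, with ultrapower $j:V\to M$. Then $H(\kappa^+)\subseteq M$ and $U\notin M$. Let $N$ be an inner model of ZFC containing $U$ and all subsets of $\kappa$. Then $N$ contains every $f:\kappa\to V_\kappa$ and computes the map $f\mapsto[f]_U$ on these functions correctly. Hence $N$ contains every element of $M$ of rank below $j(\kappa)$, and in particular every subset of $\kappa^+$ in $M$.
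\end{fact}

\subsection{The Ground Model}

Let $V^-$ be a model of GCH in which $\kappa$ is measurable and $\mo(\kappa)$ is linear. Let $S\in V^-$ be a well-founded order with $|S|\le\kappa$ and $\rho=\rank(S)\le o(\kappa)$. Until Section \ref{final}, $V$ denotes an extension $V^-[x]$ by a Cohen real.

By the L\'evy--Solovay theorem \cite{LS}, the normal measures on $\kappa$ in $V$ are exactly the filters generated by those of $V^-$, and an ultrapower $M$ of $V^-$ becomes $M[x]$. Thus every relation $U\mo U'$ is preserved, and $V$ satisfies our assumptions with the same value of $o(\kappa)$.

Let $\la U_\alpha\mid\alpha<o(\kappa)\ra$ be the $\mo$-increasing list of the normal measures on $\kappa$ in $V$, with ultrapowers $j_\alpha:V\to M_\alpha$. The normal measures on $\kappa$ in $M_\alpha$ are the $U_\beta$ with $\beta<\alpha$. By Fact \ref{abs}, $M_\alpha$ orders them correctly, so $o^{M_\alpha}(\kappa)=\alpha$.

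The Cohen real is needed only for the next lemma, whose argument is due to Hamkins.

\begin{lemma}\label{restrict}
If $W$ is a normal measure on $\kappa$ in an extension $V^*$ of $V$ by a $\sigma$-closed forcing, then $W$ extends some $U_\alpha$.
\end{lemma}

\begin{proof}
By \cite[Lemma 13]{Ha}, Cohen forcing followed by $\sigma$-closed forcing has the $\omega_1$-approximation property. That is, a set $A\in V^*$ with $A\subseteq V^-$ belongs to $V^-$, provided that $A\cap a\in V^-$ for every $a\in V^-$ which is countable in $V^-$. Given such an $a$, the countable completeness of $W$ provides $\nu<\kappa$ with $W\cap a=\{Y\in a\mid \nu\in Y\subseteq\kappa\}$, and this set is in $V^-$. So $W\cap V^-$ belongs to $V^-$, where it is a normal measure. It generates some $U_\alpha$, and $U_\alpha\subseteq W$.
\end{proof}

\subsection{The Poset $\pzero$}

Let $E=\{\delta<\kappa^+\mid\cf(\delta)=\kappa\}$. For the coding we need stationary sets which are visible in every $M_\alpha$. They are supplied by the classical argument for Sierpi\'nski's onto mapping principle (see \cite[\S8]{IR}).

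\begin{lemma}
$M_0$ contains a function $h:E\to\kappa^+$ such that $h^{-1}\{i\}$ is stationary in $V$ for every $i<\kappa^+$.
\end{lemma}

\begin{proof}
$M_0$ satisfies GCH and contains all functions from $\kappa$ to $\kappa^+$. In $M_0$, list these functions as $\la g_\xi\mid\xi<\kappa^+\ra$ and choose surjections $\pi_\delta:\kappa\to\delta$ for $\delta\in E$. For $\eta<\kappa$ define $h_\eta\in M_0$ by $h_\eta(\delta)=g_{\pi_\delta(\eta)}(\eta)$.

Suppose that no $h_\eta$ works. In $V$, choose for each $\eta$ a value $g(\eta)<\kappa^+$ and a club $D_\eta$ on which $h_\eta$ omits this value. Then $g=g_\xi$ for some $\xi$. Take $\delta\in E\cap\bigcap_{\eta<\kappa}D_\eta$ above $\xi$, and $\eta$ with $\pi_\delta(\eta)=\xi$. We get $h_\eta(\delta)=g(\eta)$, a contradiction.
\end{proof}

Let $\bar S=S\cup\{\infty\}$, where $\infty$ is a new greatest element. Its rank is $\rho$, and every ordinal up to $\rho$ is the rank of some element of $\bar S$. We may assume that $\bar S\subseteq\kappa$, so that its order, written $<$, belongs to $M_0$. Reindexing the fibers of $h$, we obtain in $M_0$ a family
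\[
\la X_{s,i,e}\mid s\in\bar S,\ i<\kappa^+,\ e<2\ra
\]
of pairwise disjoint subsets of $E$, each stationary in $V$.

\begin{definition}
Let $s\in\bar S$ and $A\subseteq\bar S$.
\begin{enumerate}
\item A set $c\subseteq\kappa^+$ is \emph{$s$-correct} if $c(i)=e$ whenever $c\cap X_{s,i,e}$ has an element above $i$.
\item $\Code(s)$ consists of the closed bounded $s$-correct subsets of $\kappa^+$, ordered by end extension.
\item $\Code(A)$ is the full support product $\prod_{t\in A}\Code(t)$. We write $\Code({\le}s)$ for $\Code(\{t\mid t\le s\})$.
\item $\pzero=\Code(S)$.
\end{enumerate}
\end{definition}

Any successor ordinal above a condition of $\Code(s)$ can be added to it. So $\Code(s)$ is atomless, and the union of a generic filter is an $s$-correct club.

Call $N\prec H(\theta)$, for $\theta$ large, \emph{good for} $X\subseteq E$ if $|N|=\kappa$, ${}^{<\kappa}N\subseteq N$, and $N\cap\kappa^+\in X$. If $X$ is stationary, there are good models for $X$ containing any given parameter. Indeed, since $\kappa^{<\kappa}=\kappa$, we can form a continuous chain $\la N_\delta\mid\delta<\kappa^+\ra$ of models of size $\kappa$ whose successor terms are closed under ${<}\kappa$-sequences. Then $N_\delta$ is good for any $\delta\in X$ with $N_\delta\cap\kappa^+=\delta$.

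\begin{lemma}\label{code}
$\Code(A)$ is ${<}\kappa$-closed and ${\le}\kappa$-distributive. In the extension by generic clubs $\la C_t\mid t\in A\ra$, the set $X_{s,i,e}$ is stationary if $s\notin A$, or if $s\in A$ and $C_s(i)=e$.
\end{lemma}

\begin{proof}
To bound an increasing sequence of length less than $\kappa$, take the closure of the union in each coordinate. A point added by the closure has cofinality less than $\kappa$, so it does not affect correctness.

Say that $p$ \emph{permits} $(s,i,e)$ if either $s\notin A$, or $p_s$ has an element above $i$ and $p_s(i)=e$. Suppose that $p$ permits $(s,i,e)$, and let $\kappa$ dense open sets and a name $\dot D$ for a club in $\kappa^+$ be given. Take $N$ good for $X_{s,i,e}$ and containing these objects, and put $\delta=N\cap\kappa^+$.

By the closure of $N$ and of the poset, there is an increasing $\kappa$-sequence of conditions in $N$, starting with $p$, which meets every dense open set in $N$. In each coordinate its union is cofinal in $\delta$. Adding $\delta$ to each of these unions gives a condition $q$, because $X_{s,i,e}$ is the only set of our family containing $\delta$, and $p$ permits $(s,i,e)$. Now $q$ lies in the given dense open sets. It also forces $\dot D$ to be unbounded in $\delta$, and hence to contain $\delta$.

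Every condition has an extension which permits some triple, so distributivity follows. The argument also shows that a condition permitting $(s,i,e)$ forces $X_{s,i,e}$ to be stationary, which gives the last assertion.
\end{proof}

Let $G^0\subseteq\pzero$ be generic over $V$, with clubs $\la C_s\mid s\in S\ra$, and put $V^0=V[G^0]$. As $\pzero$ has size at most $\kappa^+$ and adds no $\kappa$-sequences, it preserves cofinalities, $H(\kappa^+)$, and GCH up to $\kappa$. For $s\in S$, let $G^0_s$ be the projection of $G^0$ to $\Code({\le}s)$.

\subsection{The Poset $\pone$}

For $\alpha\le\rho$, let $\Lo_\alpha$ be the disjoint union of the posets $\Code({\le}s)$, for $s\in\bar S$ of rank $\alpha$. Conditions in different summands are incompatible. For $\alpha>\rho$, put $\Lo_\alpha=\Lo_\rho=\Code(\bar S)$. Note that $G^0_s$ is a $V$-generic filter on $\Lo_{\rk(s)}$.

Call a nonempty poset \emph{$\nu$-suitable} if it is a subset of $H(\nu^+)$ and is ${<}\nu$-closed and ${\le}\nu$-distributive. The sequence $\vec\Lo=\la\Lo_\alpha\mid\alpha\le\rho\ra$ belongs to $M_0$, and hence to every $M_\beta$ by Fact \ref{abs}. Its terms are $\kappa$-suitable in $V$, and therefore in every $M_\beta$. Let $I$ be the set of inaccessible cardinals below $\kappa$.

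\begin{lemma}
There are $\nu$-suitable posets $\Q_\nu$, for $\nu\in I$, such that $[\nu\mapsto\Q_\nu]_{U_\alpha}=\Lo_\alpha$ for every $\alpha<o(\kappa)$.
\end{lemma}

\begin{proof}
Write $\vec\Lo=[f]_{U_0}$ with $f:\kappa\to V_\kappa$. If $\nu$ is not measurable, put $F(\nu)=f(\nu)$. Otherwise put $F(\nu)=[f\uhr\nu]_u$, where $u$ is some $\mo$-minimal normal measure on $\nu$. Then $j_\alpha(F)(\kappa)=\vec\Lo$ for every $\alpha$. For $\alpha=0$ this holds because $\kappa$ is not measurable in $M_0$. For $\alpha>0$ it holds because $j_\alpha(f)\uhr\kappa=f$ and $U_0$ is the only $\mo$-minimal normal measure on $\kappa$ in $M_\alpha$.

Let $\Q_\nu$ be the term of $F(\nu)$ with index $o(\nu)$, or its last term if $o(\nu)$ exceeds all the indices. If this does not define a $\nu$-suitable poset, let $\Q_\nu$ have a single element. Since $o^{M_\alpha}(\kappa)=\alpha$, these posets are as required.
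\end{proof}

\begin{definition}
A condition of $\pone$ is a function $p$ such that $\dom(p)\subseteq I$, $p(\nu)\in\Q_\nu$ for $\nu\in\dom(p)$, and $\dom(p)\cap\lambda$ is nonstationary in $\lambda$ for every inaccessible $\lambda\le\kappa$. We put $q\ge p$ if $\dom(q)\supseteq\dom(p)$ and $q(\nu)\ge p(\nu)$ for all $\nu\in\dom(p)$.
\end{definition}

This definition gives the same $\sigma$-closed poset in $V$ and in $V^0$. Subscripts, as in $p_{<\nu}$ and $\pone_{>\nu}$, denote restriction to the indicated coordinates. For infinite $\nu$ we have $\pone_{\le\nu}\subseteq H(|\nu|^+)$, so $|\pone_{\le\nu}|\le|\nu|^+$. The poset $\pone_{>\nu}$ is ${<}\lambda$-closed, where $\lambda$ is the first inaccessible above $\nu$.

Let $G^1\subseteq\pone$ be generic over $V^0$, and put $V^1=V^0[G^1]$. For $\nu\in I$, let $G^1_\nu=\{a\mid\{(\nu,a)\}\in G^1\}$. This is a $V$-generic filter on $\Q_\nu$.

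Say that $q$ \emph{reduces} a name $\tau$ for an ordinal \emph{to $\nu$} if there are densely many $r\in\pone_{\le\nu}$ such that $r\cup q_{>\nu}$ decides $\tau$. This property passes to extensions of $q$. It implies that $q$ forces $\tau$ into a ground model set of size at most $|\pone_{\le\nu}|$. The following is the fusion lemma of \cite{FM}, in its form for products (compare \cite{Ka}).

\begin{lemma}\label{fusion}
Let $\mu\le\kappa$ be inaccessible, and work in $V^0$ or in a generic extension of $V^0$ with no new $\mu$-sequences. Let $p\in\pone_{<\mu}$, and let $\tau_\xi$, $\xi<\mu$, be $\pone_{<\mu}$-names for ordinals. There are $q\ge p$ in $\pone_{<\mu}$ and a continuous increasing sequence $\la\nu_\xi\mid\xi<\mu\ra$ in $\mu\setminus\dom(q)$ such that $q$ reduces each $\tau_\xi$ to $\nu_\xi$.
\end{lemma}

\begin{proof}
A single name can be reduced to a given $\nu<\mu$ by extending a condition only above $\nu$. To do this, run through all $r\in\pone_{\le\nu}$, each time strengthening the upper part so that, together with some extension of $r$, it decides the name. The upper part is closed enough for this.

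We construct increasing conditions $p^\xi$, ordinals $\nu_\xi$, and clubs $D_\xi\subseteq\mu$ disjoint from $\dom(p^\xi)$. At stage $\xi$, choose $\nu_\xi\in\bigcap_{\eta<\xi}D_\eta$ above the earlier $\nu_\eta$, taking their supremum if $\xi$ is a limit. Next choose an upper bound $p'$ of the earlier $p^\eta$, whose domain is the union of their domains, and which agrees with each $p^\eta$ on $\nu_\eta+1$. For $\xi=0$ take $\nu_0=0$ and $p'=p$. Extend $p'$ only above $\nu_\xi$ to a condition $p^\xi$ reducing $\tau_\xi$ to $\nu_\xi$, and choose $D_\xi$. Observe that $\nu_\xi$ never enters the domain of a condition in the sequence.

We must check that $p'$ exists at a limit $\xi\le\mu$, where $\nu_\mu=\mu$. The coordinates below $\nu_\xi$ are eventually constant, the coordinate $\nu_\xi$ is unused, and the posets above $\nu_\xi\ge\xi$ are sufficiently closed. To check the domain, let $\lambda\le\mu$ be inaccessible.
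\begin{itemize}
\item If $\lambda<\nu_\xi$, then $\dom(p')\cap\lambda=\dom(p^\eta)\cap\lambda$ for some $\eta<\xi$.
\item If $\lambda=\nu_\xi$, then $\dom(p')$ misses the club $\{\nu_\eta\mid\eta<\xi\}$.
\item If $\lambda>\nu_\xi$, then $\dom(p')\cap\lambda$ is a union of fewer than $\lambda$ nonstationary sets.
\end{itemize}
The upper bound obtained at stage $\mu$ is the required $q$.
\end{proof}

\begin{corollary}\label{preserve}${}$
\begin{enumerate}
\item $V^1$ and $V$ have the same cofinalities.
\item Every stationary $X\subseteq E$ of $V^0$ is stationary in $V^1$.
\item Every subset of $\kappa$ in $V^1$ belongs to $V[G^1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. It suffices to show, for $\mu$ regular in $V^0$, that the range of any $\mu$-sequence of ordinals in $V^1$ is covered by a set of size $\mu$ in $V^0$. For $\mu>\kappa$ this follows from $|\pone|\le\kappa^+$. For $\mu\le\kappa$, force first with $\pone_{>\mu}$, then with $\Q_\mu$ if $\mu\in I$, and last with $\pone_{<\mu}$. The first step adds no $\mu^+$-sequences, so $\Q_\mu$ stays ${\le}\mu$-distributive. Thus the first two steps add no $\mu$-sequences. The last step has the covering property by Lemma \ref{fusion} if $\mu$ is inaccessible, and because $|\pone_{<\mu}|\le\mu$ otherwise.

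2. In $V^0$, let $p\in\pone$ and let $\dot D$ name a club in $\kappa^+$. Take $N$ good for $X$ and containing $\pone$, $p$ and $\dot D$. Let $\la\delta_\xi\mid\xi<\kappa\ra$ be cofinal in $\delta=N\cap\kappa^+$, and let $\tau_\xi\in N$ name $\min(\dot D\setminus\delta_\xi)$. In the proof of Lemma \ref{fusion}, we can make the choices of each stage $\xi<\kappa$ inside $N$, since the sequence of earlier choices belongs to $N$. Then $p^\xi$ forces $\tau_\xi$ into a bounded subset of $\kappa^+$ which lies in $N$. So $q$ forces $\delta_\xi\le\tau_\xi<\delta$ for all $\xi$, and hence $\delta\in\dot D$.

3. Given $Y\subseteq\kappa$, let $\la\tau_\xi\mid\xi<\kappa\ra\in V^0$ be names for the values $Y(\xi)$. By density, some $q\in G^1$ is as in Lemma \ref{fusion}. The set
\[
T=\{(\xi,r)\mid r\in\pone_{\le\nu_\xi}\text{ and }r\cup q_{>\nu_\xi}\Vdash\tau_\xi=1\}
\]
is a subset of $V_\kappa$ in $V^0$, so $T\in V$. Finally, $\xi\in Y$ if and only if $(\xi,r)\in T$ for some $r\in G^1$.
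\end{proof}

\subsection{Uniqueness of Generics}

\begin{lemma}\label{unique}
Let $\alpha<o(\kappa)$, and let $H\in V^1$ be an $M_\alpha$-generic filter on $\Lo_\alpha$. Then $H=G^0_s$ for some $s\in S$ of rank $\alpha$.
\end{lemma}

\begin{proof}
$H$ lies in one summand $\Code({\le}s)$, where $s\in\bar S$ has rank $\min(\alpha,\rho)$. For each $t\le s$, the union of the $t$-th coordinates of the conditions in $H$ is a $t$-correct club $C'_t$. By correctness, $C'_t(i)=e$ whenever $X_{t,i,e}$ is stationary in $V^1$.

By Lemma \ref{code} and Corollary \ref{preserve}, both $X_{\infty,0,0}$ and $X_{\infty,0,1}$ are stationary in $V^1$. So $s\ne\infty$, and $\rk(s)=\alpha$. By the same results, $X_{t,i,C_t(i)}$ is stationary for all $t\le s$ and $i<\kappa^+$. So $C'_t=C_t$ for all $t\le s$. It follows that every condition in $H$ is compatible with every condition in $G^0_s$. As both filters are $M_\alpha$-generic, they are equal.
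\end{proof}

\section{The Measures $W_s$ and Their Ultrapowers}\label{measures}

A \emph{selector} is a function $f\in\prod_{\nu\in I}\Q_\nu$ which belongs to $V$. Each condition of $\Lo_\alpha$ has the form $[f]_{U_\alpha}$ for a selector $f$. In $V^1$, put
\[
B_f=\{\nu\in I\mid f(\nu)\in G^1_\nu\}.
\]

\begin{definition}\label{defW}
Let $s\in S$ and $\alpha=\rk(s)$. In $V^1$, let $W_s$ consist of the subsets of $\kappa$ which include a set $A\cap B_f$, where $A\in U_\alpha$ and $f$ is a selector with $[f]_{U_\alpha}\in G^0_s$.
\end{definition}

\begin{proposition}\label{exist}
$W_s$ is a normal measure on $\kappa$ in $V^1$, and it extends $U_\alpha$.
\end{proposition}

\begin{proof}
If $[f']_{U_\alpha}\ge[f]_{U_\alpha}$, then $B_{f'}\subseteq B_f$ on a set in $U_\alpha$. Since $G^0_s$ is directed, $W_s$ is closed under intersections. Given $A\in U_\alpha$ and a selector $f$, any condition $p$ can be extended by a pair $(\nu,f(\nu))$ with $\nu\in(A\cap I)\setminus\dom(p)$, because $A\cap I$ is stationary. Hence $A\cap B_f\neq\emptyset$. So $W_s$ is a proper filter extending $U_\alpha$.

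We show that \emph{every $h:\kappa\to\On$ in $V^1$ agrees with a function in $V$ on a set in $W_s$}. This suffices: applying it to characteristic functions, to functions bounded in $\kappa$, and to regressive functions shows that $W_s$ is an ultrafilter, is $\kappa$-complete, and is normal, since $U_\alpha$ has these properties in $V$.

Work in $V^0$, recalling that all its $\kappa$-sequences of elements of $V$ belong to $V$. Let $\tau_\nu$ name $h(\nu)$, and let $p\in\pone$. Take $q\ge p$ as in Lemma \ref{fusion}. The fixed points of $\xi\mapsto\nu_\xi$ form a club. So for $U_\alpha$-almost every $\nu\in I$, we have $\nu\notin\dom(q)$ and $q$ reduces $\tau_\nu$ to $\nu$. For such $\nu$, the following set is dense in $\Q_\nu$:
\[
D_\nu=\{a\mid\text{for some }r\ge q_{<\nu}\text{ in }\pone_{<\nu},\ \ r\cup\{(\nu,a)\}\cup q_{>\nu}\text{ decides }\tau_\nu\}.
\]
Thus $[\nu\mapsto D_\nu]_{U_\alpha}$ is dense in $\Lo_\alpha$, and it meets $G^0_s$. Choose a selector $f$ with $[f]_{U_\alpha}\in G^0_s$ and $f(\nu)\in D_\nu$ for almost every $\nu$. Choose witnesses $r^\nu$ to $f(\nu)\in D_\nu$, and let $h'(\nu)$ be the value so decided. The functions $\nu\mapsto r^\nu$ and $h'$ belong to $V$.

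Put $r=[\nu\mapsto r^\nu]_{U_\alpha}$. Then $r\in j_\alpha(\pone)_{<\kappa}=\pone$ and $r\ge j_\alpha(q)_{<\kappa}=q$. As $j_\alpha(r)_{<\kappa}=r$, there is $A\in U_\alpha$ such that $r^\nu$ is defined and equals $r_{<\nu}$ for all $\nu\in A$. If $r\in G^1$ and $\nu\in A\cap B_f$, then $r^\nu\cup\{(\nu,f(\nu))\}\cup q_{>\nu}\in G^1$, and so $h(\nu)=h'(\nu)$. Thus $r$ forces that $h$ and $h'$ agree on $A\cap B_f$. Since $p$ was arbitrary, $G^1$ contains such a condition.
\end{proof}

\begin{lemma}\label{ult}
Let $W\in V^1$ be any normal measure on $\kappa$ extending $U_\alpha$, and put $G^W=[\nu\mapsto G^1_\nu]_W$.
\begin{enumerate}
\item $H(\kappa^{++})^{M_\alpha}\subseteq\Ult(V^1,W)$.
\item $G^W$ is an $M_\alpha$-generic filter on $\Lo_\alpha$.
\item For every selector $f$, $[f]_{U_\alpha}\in G^W$ if and only if $B_f\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $k([f]_{U_\alpha})=[f]_W$, for $f\in V$, is an elementary embedding of $M_\alpha$ into the inner model $j_W(V)$ of $\Ult(V^1,W)$. As both measures are normal, $k$ is the identity on $\kappa+1$. So it fixes every subset of $\kappa$, and hence every ordinal below $\kappa^+$. The ordinal $k(\kappa^+)$ is the cardinal successor of $\kappa$ in $j_W(V)$. It is at most $\kappa^+$, since $\kappa^+$ is a cardinal in $V^1$. Therefore $k$ fixes $\kappa^+$, every subset of $\kappa^+$ in $M_\alpha$, and thus every element of $H(\kappa^{++})^{M_\alpha}$. This gives 1.

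In particular, $k$ fixes $\Lo_\alpha$, its conditions, and its dense subsets in $M_\alpha$. Since each $G^1_\nu$ is a $V$-generic filter on $\Q_\nu$, statements 2 and 3 now follow from \L o\'s's theorem.
\end{proof}

For $W=W_s$, statement 3 gives $G^0_s\subseteq G^W$, so by genericity
\begin{equation}\label{recover}
G^{W_s}=G^0_s.
\end{equation}
In particular, the measures $W_s$ are pairwise distinct. We write $M^1_s$ for $\Ult(V^1,W_s)$.

\section{The Structure of $\mo(\kappa)$ in $V^1$}\label{structure}

\begin{proposition}\label{order}
For $s,t\in S$, $W_t\mo W_s$ if and only if $t<s$.
\end{proposition}

We prove the two directions separately.

\begin{claim}
If $t<s$, then $W_t\in M^1_s$.
\end{claim}

\begin{proof}
Put $\beta=\rk(t)$ and $\alpha=\rk(s)$, so that $U_\beta\in M_\alpha$. We check that $M^1_s$ contains everything used in the definition of $W_t$. By Fact \ref{abs}, $M_\alpha$ contains the map $f\mapsto[f]_{U_\beta}$ on the set of selectors. This map and $U_\beta$ are subsets of $H(\kappa^+)^V$, so both lie in $M^1_s$ by Lemma \ref{ult}. By \eqref{recover}, $M^1_s$ contains $G^0_s$, and hence its projection $G^0_t$. Finally, $M^1_s$ includes $H(\kappa^+)^{V^1}$, so it contains $\la G^1_\nu\mid\nu\in I\ra$ and all subsets of $\kappa$.
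\end{proof}

\begin{claim}
If $W_t\in M^1_s$, then $t<s$.
\end{claim}

\begin{proof}
By \eqref{recover}, $C_t\in M^1_t$. Fact \ref{abs}, applied in $V^1$ to the measure $W_t$ and the inner model $M^1_s$, gives $C_t\in M^1_s$.

Now consider $N=V[G^1][G^0_s]$. By Corollary \ref{preserve}, $N$ contains all subsets of $\kappa$ in $V^1$. By Definition \ref{defW}, it therefore contains $W_s$. Fact \ref{abs}, applied to $W_s$ and $N$, gives $C_t\in N$.

If $t\not\le s$, then by the product lemma $C_t$ is generic over $N$ for the atomless poset $\Code(t)$, and so $C_t\notin N$. Hence $t\le s$. Also $t\neq s$, since $W_s\notin M^1_s$.
\end{proof}

\section{The Normal Measures on $\kappa$ in $V^1$}\label{all}

\begin{proposition}\label{classify}
Every normal measure on $\kappa$ in $V^1$ equals $W_s$ for some $s\in S$.
\end{proposition}

\begin{proof}
Let $W$ be such a measure. Since $\pzero\times\pone$ is $\sigma$-closed in $V$, Lemma \ref{restrict} shows that $W$ extends some $U_\alpha$. By Lemma \ref{ult}, $G^W$ is an $M_\alpha$-generic filter on $\Lo_\alpha$. By Lemma \ref{unique}, $G^W=G^0_s$ for some $s\in S$ of rank $\alpha$. So $B_f\in W$ whenever $[f]_{U_\alpha}\in G^0_s$, again by Lemma \ref{ult}. Thus $W_s\subseteq W$, and equality holds because $W_s$ is an ultrafilter.
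\end{proof}

\section{The Main Theorem}\label{final}

From now on $V$ denotes the original ground model.

\begin{theorem}\label{main}
Assume that GCH holds, $\kappa$ is measurable, and $\mo(\kappa)$ is linear. Let $(S,<_S)$ be a well-founded order with $|S|\le\kappa$ and $\rank(S)\le o(\kappa)$. Then $\mo(\kappa)\cong(S,<_S)$ in some cofinality preserving generic extension.
\end{theorem}

\begin{proof}
Add a Cohen real and then force with $\pzero\times\pone$. Cofinalities are preserved by Corollary \ref{preserve}. By Proposition \ref{exist}, equation \eqref{recover} and Proposition \ref{classify}, the map $s\mapsto W_s$ is a bijection from $S$ onto the set of normal measures on $\kappa$. By Proposition \ref{order}, it is an isomorphism.
\end{proof}

\begin{corollary}[Ben-Neria \cite{BN1}]
Let $V=L[\U]$ be a Mitchell model, and let $(S,<_S)$ be a tame order with $|S|\le\kappa$ and $\Trank(S)\le o^{\U}(\kappa)$. Then $\mo(\kappa)\cong(S,<_S)$ in some cofinality preserving generic extension of $V$.
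\end{corollary}

\begin{proof}
By Mitchell \cite{Mi74,Mi83}, $L[\U]$ satisfies GCH, and its normal measures on $\kappa$ are exactly the measures $\U(\kappa,\alpha)$, $\alpha<o^{\U}(\kappa)$, which form a $\mo$-increasing sequence. By Lemma \ref{trank}, $S$ is well-founded and $\rank(S)\le o(\kappa)$. If $o(\kappa)=0$, then $S$ is empty and no forcing is needed. Otherwise Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Any model in which $\mo(\kappa)\cong S$ satisfies $o(\kappa)=\rank(S)$, so the large cardinal assumption in Theorem \ref{main} is already contained in its conclusion. For example, the non-tame orders $R_{2,2}$ and $S_{\omega,2}$ have rank $2$. They were realized in \cite{BN2} using overlapping extenders, and Theorem \ref{main} realizes each of them over a Mitchell model with $o(\kappa)=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} S. Baldwin, The $\mo$-ordering on normal ultrafilters, \emph{J. Symbolic Logic} 50 (1985), 936--952.

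\bibitem{BN1} O. Ben-Neria, The structure of the Mitchell order -- I, \emph{Israel J. Math.} 214 (2016), 945--982; arXiv:1408.3613.

\bibitem{BN2} O. Ben-Neria, The structure of the Mitchell order -- II, \emph{Ann. Pure Appl. Logic} 166 (2015), 1407--1432; arXiv:1408.3621.

\bibitem{Cu} J. Cummings, Possible behaviours for the Mitchell ordering, \emph{Ann. Pure Appl. Logic} 65 (1993), 107--123.

\bibitem{FM} S.-D. Friedman and M. Magidor, The number of normal measures, \emph{J. Symbolic Logic} 74 (2009), 1069--1080.

\bibitem{Ha} J. D. Hamkins, Extensions with the approximation and cover properties have no new large cardinals, \emph{Fund. Math.} 180 (2003), 257--277; arXiv:math/0307229.

\bibitem{IR} T. Inamdar and A. Rinot, Was Ulam right? I: Basic theory and subnormal ideals, arXiv:2107.05136.

\bibitem{Ka} E. Kaplan, The number of normal measures, revisited, arXiv:2507.20466.

\bibitem{Ku} K. Kunen, Some applications of iterated ultrapowers in set theory, \emph{Ann. Math. Logic} 1 (1970), 179--227.

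\bibitem{KP} K. Kunen and J. B. Paris, Boolean extensions and measurable cardinals, \emph{Ann. Math. Logic} 2 (1971), 359--377.

\bibitem{LS} A. L\'evy and R. M. Solovay, Measurable cardinals and the continuum hypothesis, \emph{Israel J. Math.} 5 (1967), 234--248.

\bibitem{Mi74} W. J. Mitchell, Sets constructible from sequences of ultrafilters, \emph{J. Symbolic Logic} 39 (1974), 57--66.

\bibitem{Mi83} W. J. Mitchell, Sets constructed from sequences of measures: revisited, \emph{J. Symbolic Logic} 48 (1983), 600--609.

\bibitem{Wi} J. Witzany, Any behaviour of the Mitchell ordering of normal measures is possible, \emph{Proc. Amer. Math. Soc.} 124 (1996), 291--297; arXiv:math/9312203.

\end{thebibliography}

\end{document}
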